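# A short proof of the magnetization criterion for the Ising model on a Galton–Watson tree with a sparse field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ayuso Ventura and Berger determined how sparse a Bernoulli external field can be while still magnetizing the root of a Galton–Watson tree. We give a short, self-contained proof of their theorem by iterating the offspring generating function. The proof needs only $\mathbb E[X\log X]<\infty$ for the offspring number $X$, in place of a moment of order $q>1$. We show that this condition is optimal, and we give the exact criterion for every offspring law of finite mean.

## 1. Introduction

Let $X$ be an integer-valued random variable with $X\ge1$ and $\nu=\mathbb EX\in(1,\infty)$. Let $T_n$ consist of generations $0,\dots,n$ of a Galton–Watson tree with root $\rho$ and offspring distributed as $X$. Fix $\beta>0$ and put
$$\theta=\tanh\beta,\qquad \lambda=\nu\theta .$$
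Given a field $(h_v)_{v\in T_n}$, the Ising measure gives $\sigma\in\{-1,1\}^{T_n}$ a probability proportional to
$$\exp\Big(\beta\sum_{\text{edges }uv}\sigma_u\sigma_v+\beta\sum_v h_v\sigma_v\Big).$$
We consider two random fields.

- In the **bulk model**, given the tree, all the $h_v$ are independent Bernoulli($p$) variables.
- In the **leaf model**, this holds in generation $n$, and $h_v=0$ elsewhere.

Let $M_n(p)$ be the Ising mean of $\sigma_\rho$. It is a function of the tree and the field, whose joint law we denote by $\mathbb P$. As in [1], given a sequence $(p_n)$ in $[0,1]$, the root is *asymptotically magnetized* if
$$\lim_{\varepsilon\downarrow0}\ \liminf_{n\to\infty}\ \mathbb P\big(M_n(p_n)>\varepsilon\big)=1. \tag{1}$$

**Theorem 1.** *Assume $\mathbb E[X\log X]<\infty$, and let $(p_n)$ be any sequence in $[0,1]$.*

*(a) If $\lambda>1$, then in either model (1) holds if and only if $\liminf_n\lambda^np_n>0$.*

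*(b) If $\lambda\le1$, then in the bulk model (1) holds if and only if $\liminf_n p_n>0$. In the leaf model it never holds.*

### Previous results

For plus boundary conditions, Lyons [7] located the phase transition at $\lambda=1$. Pemantle and Peres [9] compared the log-likelihood ratio at the root of a general tree with a nonlinear capacity.

Ayuso Ventura and Berger [1, Theorems 1.4 and 1.5] obtained Theorem 1 when $\mathbb EX^q<\infty$ for some $q>1$, and either $p_n\to0$ or $\liminf p_n>0$. Their main theorem is the bulk case. Nearly all the work is in the sufficiency of the condition in (a). They prune the branches that carry no field, show that the pruned tree is an inhomogeneous branching process, and estimate its means and $q$-variances. They then bound its nonlinear capacity by Thomson's principle and Neveu's inequality, and apply [9]. Their later paper [2] develops the capacity method further for plus boundary conditions. I know of no other proof of the sparse-field theorem.

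### What is new

The main contribution is the proof of sufficiency in Section 2. It uses one elementary inequality twice: once to bound the mean magnetization, and once to turn that bound into a statement with probability close to one. It needs no pruned tree, capacity, correlation inequality or martingale limit. Section 2 proves all of Theorem 1 without invoking any result from the references.

The weaker moment hypothesis is also new. So are the two complements in Section 3, which are not needed for Theorem 1. We do not reprove the auxiliary results of [1] on the shape and capacity of the pruned tree.

Several ingredients are classical, although we prove them here.

- The recursion (2) is from [7], and the necessity argument follows [1, Section 3].
- Inequality (3) is a tree form of Fortuin's comparison between the random-cluster model and Bernoulli percolation; see [4, Chapter 3].
- Lemma 2 is a version of the standard $X\log X$ estimate for iterated generating functions; compare [5] and [3, Chapter I].
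- Section 2.4 is a quantitative form of the usual zero–one argument for Galton–Watson trees [8, Chapter 5].

## 2. Proof of Theorem 1

### 2.1. The recursion

For a vertex $u$, consider the Ising model on the subtree formed by $u$ and its descendants. Let $Z_u^\pm$ be its partition function restricted to $\sigma_u=\pm1$, and put $x_u=\frac12\log(Z_u^+/Z_u^-)$. The mean of $\sigma_u$ in this model is $m_u=\tanh x_u$. Sums and products over $v\leftarrow u$ run over the children of $u$.

Since $e^{\beta\sigma\sigma'}=(1+\theta\sigma\sigma')\cosh\beta$, we have
$$Z_u^\pm=e^{\pm\beta h_u}\prod_{v\leftarrow u}\big[(Z_v^++Z_v^-)(1\pm\theta m_v)\cosh\beta\big].$$
Taking the ratio gives
$$x_u=\beta h_u+\sum_{v\leftarrow u}g(x_v),\qquad g(x)=\operatorname{artanh}(\theta\tanh x). \tag{2}$$
In particular $x_u\ge0$. For $x,y\ge0$,
$$1-\tanh(x+y)=\frac{(1-\tanh x)(1-\tanh y)}{1+\tanh x\tanh y}\le(1-\tanh x)(1-\tanh y).$$
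Applying this to (2) gives the inequality from which all our lower bounds follow:
$$1-m_u\le(1-\theta h_u)\prod_{v\leftarrow u}(1-\theta m_v). \tag{3}$$

We use the branching property in the following form. In either model on $T_{j+1}$, given the number of children of the root, their values $m_v$ are independent copies of $M_j(p)$.

### 2.2. Necessity

The derivative
$$g'(x)=\frac{\theta}{1+(1-\theta^2)\sinh^2x}$$
shows that $g$ is increasing and concave on $[0,\infty)$, with $g(x)<\theta x$ for $x>0$. Put $y_j=\mathbb E\operatorname{artanh}M_j(p)$, so that $\mathbb EM_j(p)\le y_j$. By (2) and Jensen's inequality,
$$y_0=\beta p,\qquad y_{j+1}\le\beta p+\nu g(y_j).$$

If $\lambda>1$, this gives $y_n\le\beta p\,\lambda^{n+1}/(\lambda-1)$.

If $\lambda\le1$, then $\nu g(\varepsilon)<\varepsilon$ for every $\varepsilon>0$. Whenever $\beta p\le\varepsilon-\nu g(\varepsilon)$, induction gives $y_j\le\varepsilon$ for all $j$. Hence $\sup_j y_j\to0$ as $p\to0$. In the leaf model we even have $y_{j+1}\le\nu g(y_j)$. There, for every $p$, $y_n$ is at most the $n$-th iterate of $\nu g$ at $\beta$. These iterates decrease to $0$, the only nonnegative fixed point.

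So in every case where Theorem 1 asserts that (1) fails, $\mathbb EM_n(p_n)\to0$ along a subsequence. By Markov's inequality, (1) does fail.

### 2.3. Sufficiency: the mean

For $t\in[0,1]$ define
$$F(t)=1-\mathbb E(1-t)^X,\qquad H(t)=F(\theta t),$$
and write $F^j,H^j$ for the $j$-th iterates. The map $F$ is continuous, increasing and concave. It satisfies $F(0)=0$, $F'(0)=\nu$, and $F(t)>t$ for $0<t<1$.

Drop the factor $1-\theta h_u$ in (3) and take expectations. This gives $\mathbb EM_{j+1}(p)\ge H(\mathbb EM_j(p))$. Since $\mathbb EM_0(p)=\theta p$, we obtain
$$\mathbb EM_n(p)\ge H^n(\theta p). \tag{4}$$

The next lemma is the only place where the $X\log X$ hypothesis is used.

**Lemma 2.** *If $\lambda>1$ and $\mathbb E[X\log X]<\infty$, there is $\delta>0$ such that $H^n(t)\ge\frac12\min(\delta,\lambda^nt)$ for all $n\ge0$ and $t\in[0,1]$.*

*Proof.* Let $D(t)=\mathbb E[X\min(1,Xt)]$, which is nondecreasing in $t$. With $z=\theta Xt$ we have
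$$z\ge1-(1-\theta t)^X\ge1-e^{-z}\ge z-z\min(1,z).$$
Therefore
$$\lambda t-tD(t)\le H(t)\le\lambda t .$$
Since $\sum_{i\ge1}\min(1,X\lambda^{-i})\le\log_\lambda X+\lambda/(\lambda-1)$, the sum $\sum_{i\ge1}D(\lambda^{-i})$ is finite. By dominated convergence, we can fix $\delta\in(0,1]$ with $\sum_{i\ge1}D(\delta\lambda^{-i})\le\frac12$.

As $H^n$ is increasing, it suffices to treat $t\le\delta\lambda^{-n}$. Then $t_j=H^j(t)$ satisfies $t_j\le\lambda^jt\le\delta\lambda^{j-n}$, so
$$\frac{t_{j+1}}{\lambda^{j+1}}\ge\frac{t_j}{\lambda^j}-t\,D(\delta\lambda^{j-n}).$$
Summing over $0\le j<n$ gives $t_n/\lambda^n\ge t/2$. ∎

Now suppose we are in a case where Theorem 1 asserts (1). Put $\Lambda=\max(\lambda,1)$, and note that $\Lambda<\nu$. There is $c\in(0,\frac12]$ such that, for all large $n$,
$$\mathbb EM_{n-k}(p_n)\ge2c\,\Lambda^{-k}\qquad(0\le k\le n). \tag{5}$$
Indeed, in case (a), inequality (4) and Lemma 2 bound the left side below by $\frac12\lambda^{-k}\min(\delta,\theta\lambda^np_n)$. In case (b) we are in the bulk model, and (3) gives $m_\rho\ge\theta h_\rho$, so the left side is at least $\theta p_n$.

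### 2.4. Sufficiency: from the mean to high probability

We show that (5) implies (1). The idea is that generation $k$ offers roughly $\nu^k$ independent chances to magnetize the root, each of probability at least $c\Lambda^{-k}$, and $\nu>\Lambda$.

Let $\eta_k=c\Lambda^{-k}$. Any random variable $M\in[0,1]$ satisfies $\mathbb EM\le\eta_k+\mathbb P(M>\eta_k)$. So (5) gives
$$\mathbb P\big(M_{n-k}(p_n)>\eta_k\big)\ge\eta_k .$$
By (3), $m_u\ge\theta m_v$ for every child $v$ of $u$. Hence, for all $j$, $p$ and $\varepsilon>0$,
$$\mathbb P\big(M_{j+1}(p)>\theta\varepsilon\big)\ge F\big(\mathbb P(M_j(p)>\varepsilon)\big).$$
Applying this $k$ times, we get for each fixed $k$
$$\liminf_{n\to\infty}\mathbb P\big(M_n(p_n)>\theta^k\eta_k\big)\ge F^k(\eta_k). \tag{6}$$

It remains to check that $F^k(\eta_k)\to1$. Choose $\gamma\in(\Lambda,\nu)$. Since $F'(0)=\nu$, there is $b\in(0,1)$ with $F(t)\ge\gamma t$ on $[0,b]$. By induction, $F^j(t)\ge\min(b,\gamma^jt)$. For fixed $\ell$ and all large $k$ we have $\gamma^{k-\ell}\eta_k\ge b$, and therefore $F^k(\eta_k)\ge F^\ell(b)$. Finally, $F^\ell(b)\uparrow1$ as $\ell\to\infty$, because $F$ is continuous and $F(t)>t$ on $(0,1)$.

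Thus (6) gives (1), and Theorem 1 is proved. ∎

**Remark.** The same proof applies when the Bernoulli variables are replaced by i.i.d. variables in $[0,1]$ with mean $p_n$. Indeed, $\tanh(\beta h)\ge\theta h$ for $h\in[0,1]$, so (3) and (4) still hold. This covers the constant field $h_v=p_n$ discussed in [1, Section 1.5.1].

## 3. Complements: without the $X\log X$ condition

In this section we assume only $\nu<\infty$ and $\lambda>1$. First, the moment hypothesis in Theorem 1(a) cannot be weakened.

**Proposition 3.** *If $\mathbb E[X\log X]=\infty$, then $\mathbb EM_n(\lambda^{-n})\to0$ in both models.*

*Proof.* Let $N_k$ be the size of generation $k$ of the infinite tree $T$. The Kesten–Stigum theorem [6] states that $N_k/\nu^k\to0$ almost surely when $1<\nu<\infty$ and $\mathbb E[X\log X]=\infty$.

By (2) and $g(x)\le\theta x$, we have $m_\rho\le x_\rho\le\beta\sum_v\theta^{|v|}h_v$, where $|v|$ is the generation of $v$. Hence
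$$\mathbb E\big[M_n(\lambda^{-n})\mid T\big]\le\beta\sum_{k=0}^n\lambda^{k-n}\frac{N_k}{\nu^k}\longrightarrow0\quad\text{almost surely.}$$
The left side is at most $1$, so bounded convergence finishes the proof. ∎

The general criterion replaces $\lambda^np_n$ by $H^n(p_n)$. This quantity has a simple meaning. If each edge is kept independently with probability $\theta$, then $H^n(p)$ is the probability, averaged over the tree and the field, that the root is joined to a vertex $v$ of generation $n$ with $h_v=1$.

**Theorem 4.** *In either model, (1) holds if and only if $\liminf_nH^n(p_n)>0$.*

*Proof.* The iterates of $H$ are concave and vanish at $0$, and $H(t)\le\lambda t$. So (4) gives
$$\mathbb EM_{n-k}(p)\ge\theta H^{n-k}(p)\ge\theta\lambda^{-k}H^n(p).$$
The stated condition therefore implies (5). Section 2.4 used only $\nu<\infty$, so (1) follows.

For the converse, choose $\gamma\in(1,\lambda)$ and $b\in(0,1)$ with $H(t)\ge\gamma t$ on $[0,b]$. Write $t_j=H^j(p)$ and $a_j=\mathbb EM_j(p)$. By Markov's inequality, it suffices to prove that $a_n\le Ct_n$ whenever $t_n<b$, with $C$ independent of $n$ and $p$. We may assume $p>0$. Since $H$ maps $[b,1]$ into itself, $t_n<b$ forces $t_j<b$ for all $j\le n$. Hence $t_{j+1}\ge\gamma t_j$ for $j<n$.

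By (2) and the subadditivity of $\tanh$ on $[0,\infty)$,
$$m_u\le h_u+\min\Big(1,\theta\sum_{v\leftarrow u}m_v\Big).$$
Jensen's inequality, conditionally on the number of children, gives
$$a_{j+1}\le p+K(a_j),\qquad K(t)=\mathbb E\min(1,\theta Xt).$$
The function $K$ is nondecreasing, and $K(rt)\le rK(t)$ for $r\ge1$. The inequality $\min(1,z)\le1-e^{-z}+\min(z^2,1)$ also gives
$$K(t)\le H(t)+\mathbb E\min(X^2t^2,1)\qquad(0\le t\le1).$$

Put $r_j=\max(1,a_j/t_j)$, so that $r_0=1$. The preceding bounds give
$$a_{j+1}\le r_j\big(t_{j+1}+p+\mathbb E\min(X^2t_j^2,1)\big).$$
For $j<n$, divide by $t_{j+1}$ and use $t_{j+1}\ge t_j\ge\gamma^jp$. This yields
$$r_{j+1}\le r_j(1+e_j),\qquad e_j=\gamma^{-j}+\mathbb E\Big[X\min\Big(Xt_j,\frac1{Xt_j}\Big)\Big].$$
For each value of $X$, the numbers $Xt_j$ grow by a factor of at least $\gamma$ at each step. Splitting the sum where they cross $1$ gives
$$\sum_{j<n}\min\Big(Xt_j,\frac1{Xt_j}\Big)\le\frac{2\gamma}{\gamma-1}.$$
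Hence $\sum_{j<n}e_j\le(1+2\nu)\gamma/(\gamma-1)$. So $r_n\le\exp\big(\sum_{j<n}e_j\big)$ is bounded independently of $n$ and $p$, as required. ∎
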